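\documentclass[a4paper,1p,number,sort&compress,times]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Order}{\mathrm{O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{defi}{Definition}
\newdefinition{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{An elementary proof of the polynomial Cayley conditions
for billiards inside ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ram\'{\i}rez-Ros expressed the generalized Cayley conditions for the billiard
inside an ellipsoid of $\Rset^n$ as a polynomial identity.
He used it to characterize the trajectories of elliptic period $n$ whose caustic
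parameters are the roots of $t^n-\prod_j(t-a_j)$.
The known proofs depend on hyperelliptic Jacobians and, for the winding numbers,
on extremal polynomials or potential theory.
We derive these results from the reflection law by means of
$2\times2$ matrices, Rolle's theorem and Sturm's comparison argument.
The formula $m_j=2(n-j)$ for the winding numbers, which was conditional
in the original theorem, is included.
\end{abstract}

\begin{keyword}
billiard \sep periodic trajectory \sep Cayley condition \sep Pell equation
\sep winding number
\MSC 37J35 \sep 37C83 \sep 70H06
\end{keyword}

\end{frontmatter}

\section{Introduction}

A billiard trajectory inside the ellipsoid $\sum_i x_i^2/a_i=1$ of $\Rset^n$ has
$n-1$ caustics, which are quadrics confocal with the boundary.
Whether the trajectory closes depends only on these quadrics.
The algebraic closure conditions are due to Cayley~\cite{Cayley} for $n=2$ and
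to Dragovi\'c and Radnovi\'c~\cite{DR1998a,DR1998b} for general $n$.
They require a matrix of Taylor coefficients to have less than full rank.

Ram\'{\i}rez-Ros~\cite{RR} replaced the rank condition by an identity between
polynomials, and solved it for the smallest possible elliptic period, which is $n$.
Let us describe his result for $n=3$.
There are trajectories of elliptic period three whose caustics are two hyperboloids
of one sheet exactly when $t^3-(t-a_1)(t-a_2)(t-a_3)$ has two distinct real roots.
These roots are the caustic parameters, the period is six, and the winding
numbers are $6,4,2$.
In dimension $n$ he obtained the winding numbers $2n,2n-2,\ldots,2$ under the
conjecture, from~\cite{CR}, that winding numbers decrease strictly.

His proof takes three results as known:
the generalized Cayley conditions, which come from the algebro-geometric integration
of the billiard;
the description of the admissible caustics~\cite{Knorrer,Audin};
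and the basic properties of winding numbers.
The closest later work is~\cite{DR2019}.
There the closure condition is written as a Pell equation, and the conjecture is
proved with the Krein--Levin--Nudelman theory of generalized Chebyshev polynomials.
The monotonicity can also be derived from equilibrium measures and Riemann's
bilinear relations~\cite{DR2021}.

We prove the polynomial formulation and the theorem on the minimal period,
with its winding numbers, without any of these inputs.
They are Theorems~\ref{thm:Polynomial} and~\ref{thm:Main} below,
and Theorems~7 and~13 in the arXiv version of~\cite{RR}.
The idea is that each Cartesian coordinate of a trajectory is piecewise affine,
and at an impact its slope jumps by an amount proportional to its value.
This is the equation of a vibrating string loaded with beads,
with spectral parameter $z=1/a_j$ for the $j$-th coordinate.
We let $z$ vary and consider the transfer matrix of the string along $m$ bounces.
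When the trajectory closes, half the trace of this matrix solves the Pell equation,
and the winding numbers count zeros of eigenfunctions.

The tools have a long history.
The link between this billiard and difference operators goes back to Veselov and
Moser~\cite{Veselov,MV}.
Lax representations like the one in Lemma~\ref{lem:Lax} are known;
see Fedorov~\cite{Fedorov} and Jovanovi\'c~\cite{Jovanovic}.
The relation between Pell equations and periodic continued fractions is due to
Abel~\cite{Abel}, and our use of the trace and of oscillation theory is modelled on
periodic Jacobi matrices~\cite{Teschl}.
The contribution of this paper is the short proof obtained by applying these tools
to the trajectory itself. Everything we need from them is proved here.

Section~\ref{sec:Preliminaries} contains the definitions and two direct computations.
The closure conditions are proved in Section~\ref{sec:Polynomial}, and the winding
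numbers are counted in Section~\ref{sec:Winding}.
Section~\ref{sec:Minimal} treats the minimal case.
In Section~\ref{sec:Period} we check that the two usual definitions of the elliptic
period agree.

\section{Preliminaries}
\label{sec:Preliminaries}

Let $n\ge2$, $a_0=0<a_1<\cdots<a_n$ and $A=\diag(a_1,\ldots,a_n)$.
We write $Q_t$ for the quadric $\sum_i x_i^2/(a_i-t)=1$, and $Q_{a_j}$ for the
hyperplane $x_j=0$. The billiard table is bounded by $Q=Q_0$.

Let $x(\tau)$ be a trajectory parametrized by arc length, with impacts at times
$\tau_k$, $k\in\Zset$, and let $\ell_k=\tau_k-\tau_{k-1}$.
Its unit velocity is $v(\tau)$; at an impact this means the outgoing velocity.
The incoming and outgoing velocities at time $\tau_k$ satisfy
\begin{equation}\label{eq:Reflection}
v^+=v^--\nu_kA^{-1}x,\qquad \nu_k>0,\qquad \langle A^{-1}x,v^++v^-\rangle=0 .
\end{equation}

To a point $x$ and a unit vector $v$ we attach the rational functions
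\[
U=\sum_i\frac{x_i^2}{a_i-t}-1,\qquad
V=\sum_i\frac{x_iv_i}{a_i-t},\qquad
W=\sum_i\frac{v_i^2}{a_i-t}.
\]
The line $x+\tau v$ meets $Q_t$ when $U+2\tau V+\tau^2W=0$,
so tangency is expressed by the vanishing of $\Phi=V^2-UW$.
Lagrange's identity gives
\begin{equation}\label{eq:Phi}
\Phi(t)=W-\sum_{i<j}\frac{(x_iv_j-x_jv_i)^2}{(a_i-t)(a_j-t)}
=\frac{\prod_{k=1}^{n-1}(\lambda_k-t)}{\prod_{i=1}^n(a_i-t)}
\end{equation}
for some numbers $\lambda_k$, because the poles are at most simple and
$\Phi\sim-1/t$ at infinity.
The $\lambda_k$ are the \emph{caustic parameters}.
From now on $z=1/t$, and
\[
K=\begin{pmatrix}V&-U\\W&-V\end{pmatrix},\qquad
E_\ell=\begin{pmatrix}1&\ell\\0&1\end{pmatrix},\qquad
F_k=\begin{pmatrix}1&0\\-\nu_kz&1\end{pmatrix}.
\]

\begin{lem}\label{lem:Lax}
A free flight of length $\ell$ changes $K$ into $E_\ell KE_\ell^{-1}$.
The $k$-th reflection changes $K$ into $F_kKF_k^{-1}$.
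In particular, $\Phi=-\det K$ is constant along the trajectory.
\end{lem}

\begin{proof}
The flight changes $(U,V,W)$ into $(U+2\ell V+\ell^2W,\,V+\ell W,\,W)$,
which is the first conjugation.
A reflection does not change $U$. Put $h=\nu_kz$.
From~\eqref{eq:Reflection}, $x\in Q$, and
$\frac1{a_i(a_i-t)}=z\big(\frac1{a_i-t}-\frac1{a_i}\big)$ we get
\[
V^+-V^-=-hU,\qquad
W^+-W^-=-\nu_k\sum_i\frac{x_i(v_i^++v_i^-)}{a_i(a_i-t)}=-h(V^++V^-).
\]
So $(U,V,W)$ becomes $(U,\,V-hU,\,W-2hV+h^2U)$, which is the second conjugation.
\end{proof}

We only consider \emph{nonsingular} trajectories.
This means that the caustic parameters are real, distinct, and different from
the $a_j$. We order them increasingly.
They are positive, since $U<0<W$ when $x$ is inside $Q$ and $t\le0$.
The \emph{caustic type} is the vector $\varsigma$ defined by
$\lambda_k\in(a_{\varsigma_k},a_{\varsigma_k+1})$.
Let $c_1<\cdots<c_{2n-1}$ be the ordered list of all the $a_j$ and $\lambda_k$,
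and set
\[
c_0=0,\qquad \gamma_i=1/c_i\quad(i\ge1),\qquad
R(z)=z\prod_{i=1}^{2n-1}(z-\gamma_i).
\]

We clear the denominators of $K$ by defining
\[
L=J^{-1}\prod_{i=1}^n(z-1/a_i)\cdot K,\qquad
J=\sqrt{\Phi(0)}=\Big(\prod_k\lambda_k\Big/\prod_ia_i\Big)^{1/2}.
\]
The entries of $L$ are polynomials in $z$, and~\eqref{eq:Phi} becomes
\[
\tr L=0,\qquad \det L=-R,\qquad L^2=R\,\Id .
\]
At $z=0$ and at $z=1/a_j$ the matrix $L$ is a nonzero multiple of
\begin{equation}\label{eq:Values}
\begin{pmatrix}0&1\\0&0\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}x_jv_j&-x_j^2\\v_j^2&-x_jv_j\end{pmatrix},
\end{equation}
respectively.
Let $L_k$ be the value of $L$ at time $\tau_k$.
At that time the functions $U$ and $V$ satisfy $U(0)=0$ and $V(0)<0$,
so $V(0)=-J$. Hence
\begin{equation}\label{eq:Infinity}
\lim_{z\to\infty}z^{-n}L_k=\begin{pmatrix}-1&0\\ *&1\end{pmatrix}.
\end{equation}

Two points have the same Jacobi elliptic coordinates when they differ by a matrix
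$\sigma=\diag(\pm1,\ldots,\pm1)$.
Accordingly, a trajectory \emph{closes in elliptic coordinates after $m$ bounces}
if $x(\tau_m)=\sigma x(\tau_0)$ and $v(\tau_m)=\sigma v(\tau_0)$ for some such $\sigma$.
The numbers $x_j^2,x_jv_j,v_j^2$ determine $L$, and $L$ determines them
by~\eqref{eq:Values}. So this closure is equivalent to $L_m=L_0$.

\begin{defi}\label{defi:Period}
The \emph{elliptic period} is the least $m\ge1$ for which the trajectory closes in
elliptic coordinates; the other values of $m$ with this property are its multiples.
The \emph{period} $m_0$ is defined in the same way with $\sigma=\Id$.
The \emph{winding number} $m_j$, $0\le j\le n-1$, is the number of times that the
trajectory meets $Q_{c_{2j}}$ during one period.
\end{defi}

In~\cite{RR} the elliptic period is also described as $m_0/\gcd(m_0,\ldots,m_{n-1})$.
Proposition~\ref{pro:gcd} shows that this is the same number.

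The next lemma is known~\cite{Knorrer,Audin}. We prove it by writing down a line.

\begin{lem}\label{lem:Existence}
Let $\lambda_1<\cdots<\lambda_{n-1}$ with
$\lambda_k\in(a_{k-1},a_k)\cup(a_k,a_{k+1})$.
Then some trajectory inside $Q$ has these caustic parameters.
\end{lem}

\begin{proof}
Consider the functions
\[
U=-\prod_{k:\,\lambda_k<a_k}\frac{\lambda_k-t}{a_k-t},\qquad
W=\frac1{a_n-t}\prod_{k:\,\lambda_k>a_k}\frac{\lambda_k-t}{a_k-t}.
\]
The closed intervals with ends $\lambda_k$ and $a_k$ are disjoint and lie to the left
of $a_n$, so $(\lambda_k-a_i)/(a_k-a_i)>0$ for $i\ne k$.
Therefore the partial fraction expansions of $U$ and $W$ have the form
$\sum x_i^2/(a_i-t)-1$ and $\sum v_i^2/(a_i-t)$ with $x,v\in\Rset^n$.
We have $|v|=1$ because $W\sim-1/t$, and $x$ is inside $Q$ because $U(0)<0$.
Since $U$ and $W$ have no common pole, $x_iv_i=0$ for all $i$.
Thus $V=0$, and $\Phi=-UW$ has the required zeros.
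\end{proof}

\section{The polynomial form of the generalized Cayley conditions}
\label{sec:Polynomial}

The \emph{transfer matrix} along $m\ge1$ bounces is
\[
M=T_m\cdots T_1,\qquad
T_k=F_kE_{\ell_k}=\begin{pmatrix}1&\ell_k\\-\nu_kz&1-\nu_k\ell_kz\end{pmatrix}.
\]
It has determinant one, and $L_m=ML_0M^{-1}$ by Lemma~\ref{lem:Lax}. Moreover,
\begin{equation}\label{eq:M}
M(0)=\begin{pmatrix}1&\tau_m-\tau_0\\0&1\end{pmatrix},\qquad
\lim_{z\to\infty}z^{-m}M=\begin{pmatrix}0&0\\ *&\kappa\end{pmatrix},\qquad
\kappa=\prod_{k=1}^m(-\nu_k\ell_k)\ne0 .
\end{equation}

\begin{thm}\label{thm:Pell}
A nonsingular trajectory closes in elliptic coordinates after $m\ge1$ bounces
if and only if there are $P,S\in\Rset[z]$ such that
\begin{equation}\label{eq:Pell}
P^2-RS^2=1,\qquad \deg P=m,\qquad P(0)=1 .
\end{equation}
In that case $m\ge n$, the transfer matrix is $M=P\,\Id+SL_0$ for a suitable
sign of $S$, and the closure holds with
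$\sigma=\diag\big(P(1/a_1),\ldots,P(1/a_n)\big)$.
\end{thm}

\begin{proof}
\textit{Step 1: Closure implies~\eqref{eq:Pell}.}
If $L_m=L_0$, then $M$ commutes with the non-scalar $2\times2$ matrix $L_0$.
So $M=P\,\Id+SL_0$ for some rational functions $P$ and $S$.
By~\eqref{eq:M}, $P=\frac12\tr M$ is a polynomial of degree $m$ with $P(0)=1$.
Taking determinants gives $P^2-RS^2=1$.
As $R$ has simple roots, $S$ is a polynomial.

\textit{Step 2: \eqref{eq:Pell} implies closure.}
Equation~\eqref{eq:Pell} forces $\deg S=m-n\ge0$.
Choose the sign of $S$ so that $P$ and $S$ have the same leading coefficient,
and let $G=P\,\Id+SL_0$.
Since $\det G=1$, the matrix $H=MG^{-1}$ has polynomial entries.
We show that $H=\Id$.

For large real $z$ put $y=\sqrt{R(z)}$, $D=\diag(-1,1)$ and
$C_k=\frac12(\Id+y^{-1}L_kD)$.
Then $L_kC_k=yC_kD$.
By~\eqref{eq:Infinity}, $C_k$ tends to a lower triangular matrix with unit diagonal
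as $z\to+\infty$.
Since $L_mM=ML_0$, the matrix $C_m^{-1}MC_0$ commutes with $D$, so it is diagonal.
Its determinant tends to $1$, and by~\eqref{eq:M} its second diagonal entry is
asymptotic to $\kappa z^m$.
Its diagonal entries thus have exact orders $z^{-m}$ and $z^m$.
The same is true of
\[
C_0^{-1}GC_0=\diag(P-Sy,\,P+Sy),
\]
because $P+Sy\sim2P$ and $(P-Sy)(P+Sy)=1$.
Hence $H=C_mBC_0^{-1}$, where $B$ is diagonal and bounded as $z\to+\infty$.
A bounded polynomial is constant, so $H$ is constant,
and letting $z\to+\infty$ shows that it is lower triangular.
But $H(0)$ is upper triangular with unit diagonal,
by~\eqref{eq:Values} and~\eqref{eq:M}.
Therefore $H=\Id$. Thus $M=G$ commutes with $L_0$, and $L_m=L_0$.

\textit{Step 3: The signs.}
At $z=1/a_j$ the matrices $E_\ell$ and $F_k$ give the evolution of the column vector
$(x_j,v_j)$, and $L$ annihilates this vector by~\eqref{eq:Values}.
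So $M=P\,\Id+SL_0$ multiplies its initial value by $P(1/a_j)=\pm1$.
\end{proof}

To pass to the formulations of~\cite{DR1998b} and~\cite{RR}, set
\[
r(t)=\prod_{i=1}^{2n-1}(1-t/c_i),\qquad
f(t)=\sqrt{r(t)}=\sum_{l\ge0}f_lt^l,\qquad f_0=1 .
\]
For $m\ge n$, the \emph{generalized Cayley condition} $\mathcal C(m,n)$ says that the
matrix $(f_{m+i-k})$, with $1\le i\le m-1$ and $0\le k\le m-n$,
has rank less than $m-n+1$.
The passage is formal; we follow~\cite{RR,DR2019} in a condensed form.

\begin{thm}\label{thm:Polynomial}
For a nonsingular trajectory and $m\ge n$, the following are equivalent:
\begin{enumerate}[(i)]
\item Condition $\mathcal C(m,n)$ holds.
\item For some nonzero real polynomial $s$ with $\deg s\le m-n$,
the coefficients of $t^{m+1},\ldots,t^{2m-1}$ in $sf$ vanish.
\item There are $\alpha\ne0$ and real polynomials $s,q$ with $\deg s\le m-n$,
$\deg q\le m-1$ and $s(0)=q(0)=1$ such that $s^2r=(\alpha t^m+q)q$.
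\item The trajectory is periodic and its elliptic period divides $m$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (ii) says that the coefficients of $s$ give a linear relation among the
columns of the matrix. So (i) and (ii) are equivalent.
With $g=q+\alpha t^m/2$, the identity in (iii) reads
\begin{equation}\label{eq:g}
(g-sf)(g+sf)=g^2-s^2r=\alpha^2t^{2m}/4 .
\end{equation}
If (iii) holds, then $g+sf$ equals $2$ at $t=0$.
Hence $g-sf=\Order(t^{2m})$, which gives (ii).
If (ii) holds, let $g=q+\alpha t^m/2$ be the Taylor polynomial of order $m$ of $sf$.
Then $g^2-s^2r=\Order(t^{2m})$ and $\deg(s^2r)<2m$, which gives~\eqref{eq:g}.
Here $\alpha\ne0$, since $s^2r$ has odd degree.
It follows that $g+sf$ does not vanish at $t=0$, and we can scale so that
$s(0)=q(0)=1$.

Finally, the substitution $\alpha P(z)=2z^mg(1/z)$, $\alpha S(z)=2z^{m-n}s(1/z)$
identifies (iii) with~\eqref{eq:Pell}, where $P$ and $S$ have leading coefficient
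$2/\alpha$. By Theorem~\ref{thm:Pell}, this is equivalent to (iv).
\end{proof}

Elliptic periods are at least $n$.
So, when $m<2n$, condition (iv) means that the elliptic period equals $m$.
This gives the three algebraic relations of~\cite[Theorem~8]{RR}.

\begin{cor}
A nonsingular trajectory has elliptic period
\begin{itemize}
\item $n$, if the $\lambda_k$ are the roots of $t^n-\prod_j(t-a_j)$;
\item $n+1$, if the $a_j$ are the roots of $t^{n+1}-(t-d)^2\prod_k(t-\lambda_k)$
for some $d\in\Rset$;
\item $2n-1$, if $t^{2n-1}-\prod_i(t-c_i)$ has only double roots.
\end{itemize}
\end{cor}

\begin{proof}
Each of these polynomials has the form $t^m-b(t)$, where $n\le m<2n$,
$b$ is monic of degree $m$, and $b(0)\neq0$.
In each case $b\cdot(b-t^m)$ is a constant multiple of $s^2r$ for some real
polynomial $s$.
So (iii) holds with $\alpha=1/b(0)$ and $q=\alpha(b-t^m)$.
\end{proof}

\section{Winding numbers}
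\label{sec:Winding}

We first describe the graph of $P$. Compare with~\cite[Lemma~10]{RR}.

\begin{lem}\label{lem:Graph}
Let $P$ be a real polynomial of degree $m\ge1$ with $P(0)=1$, such that all the roots
of $P^2-1$ are real and nonnegative. Then these roots can be listed as
\begin{equation}\label{eq:Chain}
0=z_0^+<z_1^-\le z_1^+<z_2^-\le\cdots\le z_{m-1}^+<z_m^-,\qquad P(z_k^\pm)=(-1)^k .
\end{equation}
Each interval $[z_{k-1}^+,z_k^-]$ is mapped monotonically onto $[-1,1]$,
and $|P|>1$ on the rest of $\Rset$.
\end{lem}

\begin{proof}
By Rolle's theorem, the roots of $P'$ are real and weakly interlace those of $P-1$,
and also those of $P+1$.
So they cut $\Rset$ into $m$ closed intervals, on each of which $P$ is monotone and
takes both values $\pm1$.
Each of them contains one subinterval that is mapped onto $[-1,1]$.
Outside these subintervals $|P|>1$, so $P$ has the same value at the right end of one
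and at the left end of the next. The first one starts at $0$.
\end{proof}

\begin{pro}\label{pro:Winding}
Consider a nonsingular trajectory of elliptic period $m$, and let $P$ be as in
Theorem~\ref{thm:Pell}. Then $P$ satisfies the hypotheses of Lemma~\ref{lem:Graph}.
There are integers
$m=\widetilde m_0>\widetilde m_1>\cdots>\widetilde m_{n-1}>0$ such that
\begin{equation}\label{eq:Gaps}
\gamma_1=z_m^-,\qquad
\gamma_{2j+1}=z^-_{\widetilde m_j},\qquad
\gamma_{2j}=z^+_{\widetilde m_j}\qquad(1\le j\le n-1).
\end{equation}
For $0\le j\le n-1$, each of $Q_{c_{2j}}$ and $Q_{c_{2j+1}}$ is met exactly
$\widetilde m_j$ times in $(\tau_0,\tau_m]$.
Consequently, $m_j=(m_0/m)\,\widetilde m_j$.
\end{pro}

\begin{proof}
By a \emph{$z$-solution} we mean a continuous function $\xi(\tau)\not\equiv0$ that is
affine between impacts and whose slope jumps by $-z\nu_k\xi(\tau_k)$ at $\tau_k$.
Equivalently, the column vector $(\xi,\xi')$ evolves by the matrices $E_\ell$ and $F_k$.
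The sequences $\ell_k$ and $\nu_k$ are $m$-periodic.
If $P(z)=\pm1$, then $M(z)$ has trace $\pm2$ and determinant $1$,
so it has the eigenvalue $P(z)$.
An eigenvector gives a $z$-solution with
\begin{equation}\label{eq:Floquet}
\xi(\tau+\tau_m-\tau_0)=P(z)\,\xi(\tau).
\end{equation}

\textit{Step 1: The roots of $P^2-1$.}
Let $z\in\Cset$ be such a root. Integrating by parts and using~\eqref{eq:Floquet},
\[
\int_{\tau_0}^{\tau_m}|\xi'|^2\,{\rm d}\tau=z\sum_{k=1}^m\nu_k|\xi(\tau_k)|^2 .
\]
The sum is positive, so $z\ge0$ and Lemma~\ref{lem:Graph} applies.
The roots of $R$ are the points where $P^2-1=RS^2$ changes sign.
These are $0$, $z_m^-$, and the pairs $z_k^\pm$ with $z_k^-<z_k^+$.
This defines the integers $\widetilde m_j$ and proves~\eqref{eq:Gaps}.

\textit{Step 2: Counting zeros.}
For each root $z$ of $P^2-1$, fix any real $z$-solution satisfying~\eqref{eq:Floquet},
and let $N(z)$ be its number of zeros in $(\tau_0,\tau_m]$.
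At a zero the slope is continuous and nonzero.
So each zero is a change of sign, and each $(\tau_{k-1},\tau_k]$ contains at most
one zero. Thus
\[
0\le N(z)\le m,\qquad (-1)^{N(z)}=P(z).
\]

Next, $N$ is nondecreasing, by Sturm's argument.
Let $\xi$ and $\eta$ be the solutions for $z<z'$.
Suppose that $\eta$ has no zero strictly between two consecutive zeros of $\xi$.
We may assume that $\xi,\eta>0$ on that open interval.
The Wronskian $\xi'\eta-\xi\eta'$ is then $\ge0$ at its left end and $\le0$ at its
right end.
But the Wronskian is constant between impacts and jumps by
$(z'-z)\nu_k\xi\eta>0$ at each impact in the interval.
There is at least one such impact, since $\xi$ is not affine there.
This is a contradiction. As the zero sets are periodic, $N(z)\le N(z')$.

Along the list~\eqref{eq:Chain}, the function $N$ does not decrease,
changes parity $m$ times, and stays between $0$ and $m$.
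Hence $N(z_k^\pm)=k$.

\textit{Step 3: Zeros and quadrics.}
At $z=\gamma_i$ the matrix $L$ is nilpotent.
It is not zero, because $\gamma_i$ is a simple root of $\det L$.
Start a solution $(\xi,\xi')$ in the kernel of $L_0(\gamma_i)$.
It satisfies~\eqref{eq:Floquet}, since $M=P\,\Id+SL_0$.
By Lemma~\ref{lem:Lax}, it spans the kernel of $L(\gamma_i)$ at all times.
So $\xi$ vanishes exactly when the second column of $L(\gamma_i)$ vanishes.
For a nilpotent matrix, this happens exactly when the upper right entry is zero.
Up to a nonzero factor, that entry is $U(\lambda_k)$ if $c_i=\lambda_k$,
and $x_j^2$ if $c_i=a_j$.
Thus the zeros of $\xi$ are the times at which $x(\tau)\in Q_{c_i}$.
Step~2 and~\eqref{eq:Gaps} give their number.
Finally, $Q_{c_0}=Q$ is met $m$ times.
\end{proof}

In particular, the winding numbers decrease strictly, as was first proved
in~\cite{DR2019}.

\section{The minimal case}
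\label{sec:Minimal}

\begin{thm}\label{thm:Main}
Let $p(t)=t^n-\prod_{j=1}^n(t-a_j)$.
The ellipsoid $Q$ contains nonsingular periodic trajectories of elliptic period $n$
and caustic type
\begin{equation}\label{eq:Type}
\varsigma=
\begin{cases}
(1,1,3,3,\ldots,n-2,n-2)&\text{if $n$ is odd},\\
(0,2,2,4,4,\ldots,n-2,n-2)&\text{if $n$ is even},
\end{cases}
\end{equation}
if and only if the roots of $p$ are real and simple.
For every such trajectory, the caustic parameters are the roots of $p$,
the period is $2n$, and the winding numbers are
\[
m_j=2\widetilde m_j=2(n-j),\qquad j=0,\ldots,n-1 .
\]
\end{thm}

\begin{proof}
Type~\eqref{eq:Type} means that the $2n-1$ numbers $1/a_j$ and $1/\lambda_k$,
read in increasing order, follow the pattern
\begin{equation}\label{eq:Pattern}
a,\ a,\ \lambda,\ \lambda,\ a,\ a,\ \lambda,\ \lambda,\ \ldots
\end{equation}
Let $P_*(z)=2\prod_j(1-a_jz)-1$. The roots of $P_*+1$ are the $1/a_j$.
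Since $P_*-1=-2z^np(1/z)$, $\deg p=n-1$ and $p(0)\neq0$,
the roots of $P_*-1$ are $0$ and the inverses of the roots of $p$.

Suppose that a trajectory has elliptic period $n$ and type~\eqref{eq:Type}.
In~\eqref{eq:Pell} the polynomial $S$ is constant,
so the roots of $P^2-1$ are $0$ and the $2n-1$ numbers $\gamma_i$.
By Proposition~\ref{pro:Winding} and~\eqref{eq:Chain}, the values of $P$ at the
$\gamma_i$, from left to right, are $-1,-1,1,1,-1,-1,\ldots$\,
Comparison with~\eqref{eq:Pattern} gives $P(1/a_j)=-1$ and $P(1/\lambda_k)=1$.
Together with $P(0)=1$, the first equalities force $P=P_*$.
The second ones then say that the $n-1$ distinct real numbers $\lambda_k$ are the
roots of $p$.

By Theorem~\ref{thm:Pell} this trajectory has $\sigma=-\Id$, so its period is $2n$.
The inequalities $n=\widetilde m_0>\cdots>\widetilde m_{n-1}>0$ of
Proposition~\ref{pro:Winding} force $\widetilde m_j=n-j$. Hence $m_j=2(n-j)$.

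Conversely, suppose that $p$ has real simple roots $\lambda_1<\cdots<\lambda_{n-1}$.
Then $P_*^2-1$ has $2n$ distinct real roots, and none is negative because $P_*>1$
for $z<0$.
By Lemma~\ref{lem:Graph}, its positive roots follow the pattern~\eqref{eq:Pattern}.
So the $\lambda_k$ are placed as in~\eqref{eq:Type}, where $\varsigma_k\in\{k-1,k\}$.
Lemma~\ref{lem:Existence} provides a trajectory with these caustic parameters.
The polynomials $P_*^2-1$ and $R$ have the same simple roots,
so $P_*$ solves~\eqref{eq:Pell} with $m=n$ and $S$ constant.
By Theorem~\ref{thm:Pell}, the elliptic period is $n$.
\end{proof}

\begin{remark}
The arXiv version of~\cite{RR} deduces that all the $m_j$ are even from the assertion
that every pair $\{c_{2j},c_{2j+1}\}$ contains an ellipsoidal parameter.
This assertion fails for type~\eqref{eq:Type};
for instance, $\{c_2,c_3\}=\{\lambda_1,\lambda_2\}$ when $n=3$.
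The proof above does not use it.
\end{remark}

\section{On the definition of the elliptic period}
\label{sec:Period}

The previous proofs are complete for the elliptic period of
Definition~\ref{defi:Period}.
Its agreement with the quotient $m_0/\gcd(m_0,\ldots,m_{n-1})$ is among the background
facts recalled in~\cite{RR}.
We add a proof, so that our statements are self-contained under either definition.
The function $\theta$ below is the one used by Marchenko and Ostrovskii~\cite{MO}
for Hill's equation.

\begin{pro}\label{pro:gcd}
A nonsingular periodic trajectory has $\gcd(\widetilde m_0,\ldots,\widetilde m_{n-1})=1$.
Hence its elliptic period is $m=m_0/\gcd(m_0,\ldots,m_{n-1})$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:Graph}, $P$ takes no value in $[-1,1]$ in the open upper half-plane.
The function $u=P+S\sqrt R$ satisfies $u+1/u=2P$, so $|u|\ne1$ there.
Choose the branch of $\sqrt R$ with $|u|<1$.
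Then $u={\rm e}^{{\rm i}\theta}$ and $P=\cos\theta$, where $\theta$ is holomorphic with
positive imaginary part, is continuous up to $\Rset$, and vanishes at $0$.
On each interval $[z_{k-1}^+,z_k^-]$ the function $\theta$ is real.
It is increasing there by the Cauchy--Riemann equations, so it increases by $\pi$.
On the rest of $\Rset$ its real part is locally constant.
By~\eqref{eq:Gaps}, the values of these constants are $0$ and the $\widetilde m_j\pi$.

Let $d\ge1$ divide all the $\widetilde m_j$. Then $\cos(\theta/d)$ is real on $\Rset$,
and extends by reflection to a real entire function $P_1$ with $P_1(0)=1$.
We have $P=\mathcal T_d(P_1)$, where $\mathcal T_d$ is the Chebyshev polynomial of
degree $d$. So $P_1$ has polynomial growth, and is a polynomial of degree $m/d$.
Since $(\mathcal T_d(w)^2-1)/(w^2-1)$ is the square of a real polynomial,
$P_1^2-1=RS_1^2$ for some real rational function $S_1$.
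This function is a polynomial, because $R$ has simple roots.
By Theorem~\ref{thm:Pell}, the trajectory closes in elliptic coordinates after $m/d$
bounces. Therefore $d=1$.
\end{proof}

\end{document}
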